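\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\RRev}{\widehat{\mathrm{Rev}}}

\title{Signaling in Posted Price Auctions, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Bayesian posted price auction}, a seller who observes a state of nature decides what to tell a sequence of buyers and what to charge them. Castiglioni, Romano, Marchesi, and Gatti (2022) showed that revenue maximization has an additive PTAS with both public and private signals, and no additive FPTAS unless $\mathsf{P}=\mathsf{NP}$. We give short, self-contained proofs of these results at full strength. A single discretization argument serves both kinds of signals: it hides the true state among a few samples from each posterior, and it caps each buyer's probability of buying at a reduced price. The private problem then becomes one explicit flow LP of polynomial size, with no need for a dual program, a separation oracle, or a binary search. The hardness result follows directly from feedback arc set.
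\end{abstract}

\section{Introduction}

A seller who uses \emph{posted prices} approaches buyers one at a time and sells to the first one who accepts. Often the seller knows something about the item that the buyers do not, such as its condition. The seller can then act as the sender in a \emph{Bayesian persuasion} problem \citep{KG}, choosing the information to release together with the prices.

\citet{CRMG}, henceforth CRMG, determined the approximability of this problem. Their main result is an additive PTAS for \emph{private} signaling, where each buyer gets a separate message. They also give a PTAS for \emph{public} signaling, a decomposition theorem on which both algorithms rest, and a proof that there is no additive FPTAS unless $\mathsf{P}=\mathsf{NP}$.

\paragraph{Original Contributions.}
We reprove all four theorems, keeping their numbering. The statements are due to CRMG, and our contribution is the proofs. From outside we use only Hoeffding's inequality, the polynomial-time solvability of explicit LPs, and the $\mathsf{NP}$-hardness of feedback arc set.

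The largest saving concerns the private PTAS. CRMG write an LP with exponentially many variables, relax it, and run the ellipsoid method on the dual inside a binary search, with a dynamic program as an approximate separation oracle. They then solve a restricted primal and repair its solution. We observe that the buyers after buyer $i$ affect the revenue through one number, their continuation revenue. Once this number is rounded, signal profiles are paths in a small graph and signaling schemes are flows. One explicit LP therefore suffices (Lemma~\ref{lm:flow}).

The discretization also becomes shorter. The decomposition theorem reduces to an exchangeability identity (Lemma~\ref{lm:sample}). A coin flip that caps purchase probabilities (Lemma~\ref{lm:grid}) replaces the separate public and private analyses of CRMG, together with their structural lemmas on optimal prices. Finally, our hardness reduction needs no gap problem, whereas theirs starts from the inapproximability theorem of \citet{KS}.

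\paragraph{Related Works.}
The closest work is CRMG, which also has a journal version \citep{CMRG}. We know of no other proofs of these theorems. Our comparisons and numbering refer to the arXiv version, and we have not examined the proofs in the journal version. Signaling in second-price auctions is studied by \citet{Emek}, \citet{Cheng}, and \citet{BBX}.

Several of our tools are borrowed. Replacing a distribution by a small empirical one is the method of \citet{LMM}. \citet{Cheng} brought it to public signaling, and CRMG, building on \citet{CG}, applied it to each buyer's private posterior. \citet{DX} hide the true state among samples from the prior to persuade a single receiver; we apply their idea to each posterior. Randomizing an offer to meet a target selling probability is familiar in sequential pricing \citep{CHMS,Alaei}. Writing a dynamic program as a flow LP is classical \citep{MRC}. From CRMG we keep the use of posterior--price pairs as signals and, in the reduction, the dominant buyer type that pins the price just above $1/2$.

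\section{Preliminaries}\label{sec:prelim}

\subsection{Auctions, Signals, and Offers}

There is one item, and the buyers $\N=\{1,\dots,n\}$ arrive in this order. A state $\vartheta$ is drawn from a known prior $\mu$ on a set $\Theta$ of $d$ states. We discard states of probability zero. Buyer $i$ has a valuation vector $v_i\in[0,1]^\Theta$ drawn from a distribution $\V_i$, independently of everything else.

The seller commits to a pair $(\phi,f)$. The \emph{signaling scheme} $\phi$ draws a profile of signals $s=(s_1,\dots,s_n)$ given $\vartheta$, and the \emph{price function} $f$ charges buyer $i$ the price $p_i=f_i(s_i)\in[0,1]$. With public signaling all the $s_i$ must coincide, while with private signaling there is no restriction. Buyer $i$'s \emph{posterior} $\xi_i\in\Delta_\Theta$ is the conditional distribution of $\vartheta$ given $s_i$. If the item is still unsold, buyer $i$ buys it exactly when $v_i\cdot\xi_i\ge p_i$.

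\paragraph{Offers.}
We call $o_i=(\xi_i,p_i)$ the \emph{offer} made to buyer $i$. An offer $(\xi,p)$ is accepted with probability
\[
z_i(\xi,p):=\Pr_{v\sim\V_i}\{v\cdot\xi\ge p\}.
\]
Given a profile $o=(o_1,\dots,o_n)$, write $z_i=z_i(o_i)$. The continuation revenues $R_i\in[0,1]$ satisfy $R_{n+1}=0$ and $R_i=z_ip_i+(1-z_i)R_{i+1}$. The revenue of the profile is
\begin{equation}\label{eq:rev}
\Rev(o):=R_1=\sum_{i\in\N}p_iz_i\prod_{j<i}(1-z_j),
\end{equation}
and the revenue of $(\phi,f)$ is $\Rev(\phi,f):=\E[\Rev(o)]$.

\paragraph{Distributions on Offers.}
A finitely supported joint distribution of $(\vartheta,o)$ is \emph{consistent} if $\vartheta\sim\mu$ and, for every buyer $i$, state $\theta$, and offer $\omega=(\xi,p)$,
\begin{equation}\label{eq:consistent}
\Pr\{\vartheta=\theta,\ o_i=\omega\}=\xi(\theta)\Pr\{o_i=\omega\}.
\end{equation}
Such a distribution defines a private pair $(\phi,f)$ with revenue $\E[\Rev(o)]$: send $s_i=o_i$ and charge the price written in it. By \eqref{eq:consistent}, the buyer's posterior is the one written in the signal.

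\subsection{Computational Problems}

Let $OPT$ be the supremum of $\Rev(\phi,f)$ over public pairs or over private pairs, according to the setting. Algorithms are given $\mu$ and may draw samples from the $\V_i$, which are otherwise arbitrary and unknown. An \emph{additive PTAS} outputs, for each fixed $\lambda\in(0,1]$ and in polynomial time, a pair with $\E[\Rev(\phi,f)]\ge OPT-\lambda$, where the expectation is over the samples. An \emph{additive FPTAS} must also run in time polynomial in $1/\lambda$. As in CRMG, the hardness result concerns deterministic algorithms that are given a finitely supported distribution explicitly.

\section{Hardness with a Single Buyer}\label{sec:hard}

With one buyer, public and private signaling coincide. Our reduction has a state for each vertex of a digraph and a rare buyer type for each arc $(u,w)$. That type pays more than $1/2$ only when the posterior ranks $u$ above $w$, so the types that buy form an acyclic subgraph. Conversely, any ranking can be induced with probability close to one by slightly tilting the prior.

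\begin{theorem}\label{thm:hard}
Unless $\mathsf{P}=\mathsf{NP}$, revenue maximization has no additive FPTAS, even for $n=1$.
\end{theorem}

\section{One Discretization for Public and Private Signaling}\label{sec:grid}

Let $\Xi^q$ be the set of \emph{$q$-uniform} posteriors, namely the empirical distributions of lists of $q$ states. Thus $|\Xi^q|\le d^q$. A posterior $\xi$ gives rise to two kinds of distributions on $\Xi^q$.

\begin{definition}
Draw $\theta_1,\dots,\theta_q$ independently from $\xi$. We let $\gamma_\xi$ be the law of the empirical distribution of $(\theta_1,\theta_2,\dots,\theta_q)$. For $\theta\in\Theta$, we let $\gamma^\theta_\xi$ be the law of the empirical distribution of $(\theta,\theta_2,\dots,\theta_q)$.
\end{definition}

Suppose that a buyer with posterior $\xi$ is shown the true state shuffled among $q-1$ decoys drawn from $\xi$. The next lemma says that the buyer's new posterior is exactly the empirical distribution of the list. It also says that, whatever the true state is, the buyer's expected valuation is unlikely to drop by much.

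\begin{lemma}\label{lm:sample}
Let $\epsilon>0$, $\alpha\in(0,1)$, and let $q\ge 2\epsilon^{-2}\ln(4/\alpha)$ be an integer. For all $\xi\in\Delta_\Theta$ and $\theta\in\Theta$:
\begin{enumerate}
\item[(a)] $\xi(\theta)\,\gamma^\theta_\xi(\zeta)=\zeta(\theta)\,\gamma_\xi(\zeta)$ for every $\zeta\in\Xi^q$;
\item[(b)] $\Pr_{\zeta\sim\gamma^\theta_\xi}\{v\cdot\zeta\ge v\cdot\xi-\epsilon\}\ge1-\alpha$ for every $v\in[0,1]^\Theta$.
\end{enumerate}
\end{lemma}

The decomposition theorem of CRMG follows at once. We record it although our algorithms do not need it. In their terminology, a distribution on posteriors is \emph{$(\alpha,\epsilon)$-decreasing around $\xi$} if it satisfies (b) in place of $\gamma_\xi^\theta$. Let $V$ be the random matrix with rows $v_1,\dots,v_n$, and let $g,h:[0,1]^n\to[0,1]$. Then $g$ is \emph{$(\delta,\alpha,\epsilon)$-stable compared to $h$} at $\xi$ if
\[
\E[g(V\zeta)]\ge B:=(1-\alpha)\,\E[h(V\xi)]-\delta\epsilon
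\]
whenever $\zeta$ is drawn, independently of $V$, from such a distribution. CRMG prove the following for $q=32\epsilon^{-2}\log(4/\alpha)$.

\begin{theorem}\label{thm:dec}
Let $\epsilon,\alpha,q$ be as in Lemma~\ref{lm:sample}, and let $g$ be $(\delta,\alpha,\epsilon)$-stable compared to $h$ at $\xi$. Then $\gamma_\xi$ has mean $\xi$, and $\E_{\zeta\sim\gamma_\xi,V}[\zeta(\theta)\,g(V\zeta)]\ge\xi(\theta)B$ for every $\theta\in\Theta$.
\end{theorem}

From now on, given the target error $\lambda$, we fix
\[
\epsilon:=1/\lceil6/\lambda\rceil,\qquad
q:=\lceil2\epsilon^{-2}\ln(4/\epsilon)\rceil,\qquad
P:=\{0,\epsilon,2\epsilon,\dots,1\},\qquad
\Off:=\Xi^q\times P,
\]
and we use Lemma~\ref{lm:sample} with $\alpha=\epsilon$.

\begin{definition}
A \emph{grid scheme} is a consistent distribution of $(\vartheta,o)$ on $\Theta\times\Off^n$. It has a \emph{common posterior} if the $n$ posteriors in $o$ always coincide.
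\end{definition}

To turn an arbitrary pair into a grid scheme, we resample the posteriors as above and lower the prices slightly. Lowering prices is not harmless: an early buyer may start to buy and displace a later one who would have paid much more (CRMG, Example~1). We therefore offer the reduced price only as often as keeps its probability of acceptance at most the original one. The rest of the time we ask for the price $1$, at which a sale never hurts. This decision uses nothing but the buyer's own information and a fresh coin, so it reveals nothing further about the state.\footnote{CRMG instead choose new prices that dominate the continuation revenues. In the proof of their Lemma~9 this is done separately for each profile $s$, so buyer $i$'s price may depend on the other signals, while the subsequent feasibility check treats it as a function of $s_i$ alone. We do not see how to justify that step as written. Lemma~\ref{lm:grid} avoids it.}

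\begin{lemma}\label{lm:grid}
For every pair $(\phi,f)$ there is a grid scheme with revenue at least $\Rev(\phi,f)-3\epsilon$. If $\phi$ is public, the grid scheme can be chosen with a common posterior.
\end{lemma}

\section{Warming Up: Rounding the Revenue of a Profile}\label{sec:round}

We now replace $\Rev$ by a function that the algorithm can compute and that takes few values. Draw $K:=(n|\Off|/\epsilon)^2$ samples from each $\V_i$. For $\omega=(\xi,p)\in\Off$, let $\hat z_i(\omega)$ be the fraction of buyer $i$'s samples $v$ with $v\cdot\xi\ge p$. Let $G:=\{0,\epsilon/n,2\epsilon/n,\dots,1\}$, let $\lfloor\cdot\rfloor_G$ denote rounding down to $G$, and for $r\in G$ put
\[
T_i(r,\omega):=\big\lfloor\,\hat z_i(\omega)\,p+(1-\hat z_i(\omega))\,r\,\big\rfloor_G .
\]
The \emph{rounded revenue} of a profile $o\in\Off^n$ is defined by
\[
r_{n+1}(o):=0,\qquad r_i(o):=T_i(r_{i+1}(o),o_i),\qquad \RRev(o):=r_1(o).
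\]

\begin{lemma}\label{lm:round}
The error $D:=\max_{o\in\Off^n}|\Rev(o)-\RRev(o)|$ satisfies $\E[D]\le3\epsilon/2$, where the expectation is over the samples.
\end{lemma}

Together with Lemma~\ref{lm:grid}, this reduces both problems to maximizing the rounded revenue.

\begin{corollary}\label{cor:reduce}
Suppose that, for every outcome of the samples, an algorithm returns a grid scheme maximizing $\E[\RRev(o)]$. Then its expected revenue is at least $OPT-\lambda$ in the private setting. The same holds in the public setting if the maximum is taken over grid schemes with a common posterior.
\end{corollary}

\section{Public Signaling}\label{sec:public}

For $\xi\in\Xi^q$, let
\[
U(\xi):=\max_{p\in P^n}\RRev\big((\xi,p_1),\dots,(\xi,p_n)\big).
\]
Each $T_i$ is nondecreasing in $r$. Hence $U(\xi)$ and a maximizer $p^\xi$ are found by backward induction: for $i=n,\dots,1$, pick the price that maximizes $r_i$. It remains to choose a distribution of posteriors, which is done by the usual LP:
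\begin{equation}\label{lp:public}
\max_{\gamma\ge0}\ \sum_{\xi\in\Xi^q}\gamma(\xi)\,U(\xi)
\qquad\text{s.t.}\qquad
\sum_{\xi\in\Xi^q}\gamma(\xi)\,\xi(\theta)=\mu_\theta\quad\forall\theta\in\Theta .
\end{equation}

\begin{theorem}\label{thm:public}
Revenue maximization with public signaling has an additive PTAS.
\end{theorem}

\section{Private Signaling}\label{sec:private}

A grid scheme is a distribution over exponentially many profiles. However, consistency involves one buyer at a time, and the rounded revenue is computed one buyer at a time while remembering only an element of $G$. This gives a compact description.

\subsection{A Flow LP for Grid Schemes}

Consider the layered graph with nodes $(i,r)$, for $1\le i\le n+1$ and $r\in G$. For each $i\in\N$, $r\in G$, and $\omega\in\Off$, it has an arc labeled $\omega$ from $(i+1,r)$ to $(i,T_i(r,\omega))$. Reading labels identifies the paths from $(n+1,0)$ to layer $1$ with the profiles $o\in\Off^n$. The path of $o$ visits the nodes $(i,r_i(o))$ and ends at $(1,\RRev(o))$.

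We send one flow through this graph for each state. The variable $x_{\theta,i,r,\omega}$ stands for the probability that $\vartheta=\theta$, $r_{i+1}(o)=r$, and $o_i=\omega$.
\begin{subequations}\label{lp:private}
\begin{align}
\max_{x\ge0}\quad&\sum_{\theta,r,\omega}T_1(r,\omega)\,x_{\theta,1,r,\omega}\qquad\text{s.t.}\label{eq:obj}\\
&\sum_\omega x_{\theta,n,r,\omega}=\mu_\theta\,\mathbf 1\{r=0\}&&\forall\,\theta,\ r\label{eq:source}\\
&\sum_\omega x_{\theta,i,r,\omega}=\sum_{(r',\omega)\,:\,T_{i+1}(r',\omega)=r}x_{\theta,i+1,r',\omega}&&\forall\,\theta,\ r,\ i<n\label{eq:conserve}\\
&\sum_r x_{\theta,i,r,\omega}=\xi(\theta)\sum_{\theta',r}x_{\theta',i,r,\omega}&&\forall\,\theta,\ i,\ \omega=(\xi,p).\label{eq:bayes}
\end{align}
\end{subequations}
Constraints \eqref{eq:source} and \eqref{eq:conserve} describe a flow of value $\mu_\theta$ out of $(n+1,0)$. Constraints \eqref{eq:bayes} express consistency. They do not involve the estimates $\hat z_i$, so sampling errors never distort the buyers' posteriors.

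\begin{lemma}\label{lm:flow}
Every grid scheme yields a feasible solution of LP~\eqref{lp:private} with value $\E[\RRev(o)]$. Conversely, from any feasible solution one can compute, in polynomial time, an explicitly listed grid scheme for which $\E[\RRev(o)]$ equals the value of the solution.
\end{lemma}

\subsection{PTAS}

The algorithm draws the samples, solves LP~\eqref{lp:private}, and decomposes the optimal flows into paths. This gives the main theorem.

\begin{theorem}\label{thm:private}
Revenue maximization with private signaling has an additive PTAS. Its running time is polynomial in the input size and in $d^q/\lambda$, where $q=O(\lambda^{-2}\log(2/\lambda))$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem[Alaei(2014)]{Alaei}
Alaei, S. 2014. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2): 930--972.

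\bibitem[Badanidiyuru et~al.(2018)]{BBX}
Badanidiyuru, A.; Bhawalkar, K.; and Xu, H. 2018. Targeting and signaling in ad auctions. In \emph{SODA}, 2545--2563.

\bibitem[Castiglioni and Gatti(2021)]{CG}
Castiglioni, M.; and Gatti, N. 2021. Persuading voters in district-based elections. In \emph{AAAI}, 5244--5251.

\bibitem[Castiglioni et~al.(2022)]{CRMG}
Castiglioni, M.; Romano, G.; Marchesi, A.; and Gatti, N. 2022. Signaling in posted price auctions. In \emph{AAAI}. Extended version: arXiv:2201.12183.

\bibitem[Castiglioni et~al.(2023)]{CMRG}
Castiglioni, M.; Marchesi, A.; Romano, G.; and Gatti, N. 2023. Increasing revenue in Bayesian posted price auctions through signaling. \emph{Artificial Intelligence}, 323: 103990.

\bibitem[Chawla et~al.(2010)]{CHMS}
Chawla, S.; Hartline, J.~D.; Malec, D.~L.; and Sivan, B. 2010. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 311--320.

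\bibitem[Cheng et~al.(2015)]{Cheng}
Cheng, Y.; Cheung, H.~Y.; Dughmi, S.; Emamjomeh-Zadeh, E.; Han, L.; and Teng, S.-H. 2015. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 1426--1445.

\bibitem[Dughmi and Xu(2021)]{DX}
Dughmi, S.; and Xu, H. 2021. Algorithmic Bayesian persuasion. \emph{SIAM Journal on Computing}, 50(3). arXiv:1503.05988.

\bibitem[Emek et~al.(2014)]{Emek}
Emek, Y.; Feldman, M.; Gamzu, I.; Paes Leme, R.; and Tennenholtz, M. 2014. Signaling schemes for revenue maximization. \emph{ACM Transactions on Economics and Computation}, 2(2): 1--19.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. 1963. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301): 13--30.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E.; and Gentzkow, M. 2011. Bayesian persuasion. \emph{American Economic Review}, 101(6): 2590--2615.

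\bibitem[Karp(1972)]{Karp}
Karp, R.~M. 1972. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum Press.

\bibitem[Khot and Saket(2012)]{KS}
Khot, S.; and Saket, R. 2012. Hardness of finding independent sets in almost $q$-colorable graphs. In \emph{FOCS}, 380--389.

\bibitem[Lipton et~al.(2003)]{LMM}
Lipton, R.~J.; Markakis, E.; and Mehta, A. 2003. Playing large games using simple strategies. In \emph{EC}, 36--41.

\bibitem[Martin et~al.(1990)]{MRC}
Martin, R.~K.; Rardin, R.~L.; and Campbell, B.~A. 1990. Polyhedral characterization of discrete dynamic programming. \emph{Operations Research}, 38(1): 127--138.

\end{thebibliography}

\appendix

\section{Proof for Section~\ref{sec:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a loopless digraph with $d$ vertices and $m\ge1$ arcs. Let $k$ be the largest number of arcs that point forward in a linear order of the vertices. Computing $k$ is $\mathsf{NP}$-hard, since $m-k$ is the size of a minimum feedback arc set \citep{Karp}.

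\emph{Construction.} The states are the vertices, and the prior is uniform. Put $\eta:=1/(4md^2)$ and $p^*:=1/2+\eta$. With probability $1-\eta$, the buyer values the item at $p^*$ in every state. For each arc $(u,w)$, with probability $\eta/m$, the buyer values it at $1$ in state $u$, at $0$ in state $w$, and at $1/2$ elsewhere. Under a posterior $\xi$, this arc type has expected valuation $1/2+(\xi(u)-\xi(w))/2$. Define $F(t):=p^*(1-\eta+\eta t/m)$. We claim that
\[
F(k-1/2)\le OPT\le F(k).
\]

\emph{Upper bound.} Consider any offer $(\xi,p)$. If $p\le1/2$ or $p>p^*$, its revenue is at most $\max\{1/2,\eta\}=1/2\le F(0)$. Otherwise, the type $(u,w)$ buys only if $\xi(u)>\xi(w)$. All such arcs point forward when the vertices are sorted by decreasing $\xi$. There are therefore at most $k$ of them, and the revenue is at most $F(k)$.

\emph{Lower bound.} Let $\rho(u)\in\{0,\dots,d-1\}$ be the position of $u$ in an optimal order. Always charge $p^*$. In state $u$, send a distinguished signal with probability $1-\rho(u)/(2md)$, and another signal otherwise. The distinguished signal has probability at least $1-1/(2m)$. Its posterior satisfies $\xi(u)-\xi(w)\ge1/(2md^2)=2\eta$ for each forward arc $(u,w)$, so these $k$ types buy after seeing it. The constant type always buys. Since $k\le m$, the revenue is at least $F(k-k/(2m))\ge F(k-1/2)$.

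The function $F$ is affine with slope at least $\eta/(2m)$. Run with $\lambda=\eta/(8m)$, an FPTAS would return in polynomial time a pair whose revenue lies in $[F(k-3/4),F(k)]$. Evaluating this revenue determines the integer $k$.
\end{proof}

\section{Proofs for Section~\ref{sec:grid}}

\begin{proof}[Proof of Lemma~\ref{lm:sample}]
Let $\theta_1,\dots,\theta_q$ be independent draws from $\xi$, with empirical distribution $Z$.

(a) Both sides equal $\Pr\{\theta_1=\theta,\ Z=\zeta\}$. For the left side, condition on $\theta_1$. For the right side, condition on $Z=\zeta$: by symmetry, $\theta_1$ is then distributed as a uniformly chosen entry of the list, that is, according to $\zeta$.

(b) The claim is trivial for $\epsilon\ge1$. Otherwise $q\ge2/\epsilon$, so replacing $\theta_1$ by $\theta$ changes $v\cdot Z$ by at most $1/q\le\epsilon/2$. The average of $q$ independent $[0,1]$-valued variables falls more than $t$ below its mean with probability at most $e^{-2qt^2}$ \citep{Hoeffding}. Hence $\Pr\{v\cdot Z<v\cdot\xi-\epsilon/2\}\le e^{-q\epsilon^2/2}\le\alpha$.
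\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Summing Lemma~\ref{lm:sample}(a) over $\zeta$ shows that $\gamma_\xi$ has mean $\xi$. The same identity gives
\[
\E_{\zeta\sim\gamma_\xi,V}[\zeta(\theta)g(V\zeta)]=\xi(\theta)\,\E_{\zeta\sim\gamma^\theta_\xi,V}[g(V\zeta)].
\]
By Lemma~\ref{lm:sample}(b) and stability, the last expectation is at least $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:grid}]
\emph{Construction.} Draw $\vartheta$ and $s$ according to $\mu$ and $\phi$, and let $o_i=(\xi_i,p_i)$ be the resulting offers. Given $(\vartheta,s)$, draw $\zeta_i\sim\gamma^\vartheta_{\xi_i}$ for each $i$. The joint law of these draws will not matter, so if $\phi$ is public we use one draw for all buyers.

Let $p_i^-$ be the largest element of $P$ not exceeding $\max\{p_i-\epsilon,0\}$. Thus $p_i^-\ge p_i-2\epsilon$. Put
\[
z_i:=z_i(\xi_i,p_i),\qquad z_i^-:=z_i(\zeta_i,p_i^-),\qquad y_i:=\min\{z_i,z_i^-\}.
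\]
Let $c_1,\dots,c_n$ be uniform on $[0,1]$ and independent of each other and of everything else. The new offer to buyer $i$ is
\[
\tilde o_i:=\begin{cases}(\zeta_i,p_i^-)&\text{if }c_iz_i^-\le z_i,\\ (\zeta_i,1)&\text{otherwise.}\end{cases}
\]

\emph{Consistency.} By Lemma~\ref{lm:sample}(a),
\[
\Pr\{\vartheta=\theta,\ \zeta_i=\zeta\mid s_i\}=\xi_i(\theta)\,\gamma^\theta_{\xi_i}(\zeta)=\zeta(\theta)\,\gamma_{\xi_i}(\zeta).
\]
So the conditional law of $\vartheta$ given $(s_i,\zeta_i)$ is $\zeta_i$. This remains true given $(s_i,\zeta_i,c_i)$, because $c_i$ is independent. The offer $\tilde o_i$ is a function of this triple and contains $\zeta_i$. Hence the conditional law of $\vartheta$ given $\tilde o_i$ is also $\zeta_i$, which is \eqref{eq:consistent}.

\emph{Revenue.} Condition on $(\vartheta,s,\zeta_1,\dots,\zeta_n)$. The remaining randomness, namely the pairs $(c_i,v_i)$, is independent across buyers. Let $\tilde R_i\in[0,1]$ be the expected revenue from buyers $i,\dots,n$ under the new offers, when the auction starts at buyer $i$. With probability $y_i$, the first case in the definition of $\tilde o_i$ occurs and buyer $i$ accepts, paying $p_i^-$. In every other event, buyer $i$ either declines or pays $1\ge\tilde R_{i+1}$. Since $y_i\le z_i$,
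\[
\tilde R_i\ \ge\ y_ip_i^-+(1-y_i)\tilde R_{i+1}\ \ge\ y_ip_i^-+(1-z_i)\tilde R_{i+1}.
\]
Unrolling this recursion gives
\begin{equation}\label{eq:unroll}
\tilde R_1\ \ge\ \sum_{i\in\N}y_i\,p_i^-\prod_{j<i}(1-z_j).
\end{equation}

Now average over the $\zeta_i$, keeping $(\vartheta,s)$ fixed. On the right side of \eqref{eq:unroll}, only the $y_i$ vary. A valuation $v$ with $v\cdot\xi_i\ge p_i$ and $v\cdot\zeta_i\ge v\cdot\xi_i-\epsilon$ accepts both $(\xi_i,p_i)$ and $(\zeta_i,p_i^-)$. Therefore
\[
y_i\ \ge\ \Pr_{v\sim\V_i}\{v\cdot\xi_i\ge p_i\ \text{ and }\ v\cdot\zeta_i\ge v\cdot\xi_i-\epsilon\}.
\]
Applying Lemma~\ref{lm:sample}(b) to each $v$ gives $\E[y_i\mid\vartheta,s]\ge(1-\epsilon)z_i$. Moreover, $(1-\epsilon)p_i^-\ge p_i-3\epsilon$ and $\sum_iz_i\prod_{j<i}(1-z_j)\le1$. By \eqref{eq:unroll} and \eqref{eq:rev},
\[
\E[\Rev(\tilde o)\mid\vartheta,s]=\E[\tilde R_1\mid\vartheta,s]\ \ge\ \sum_{i\in\N}(p_i-3\epsilon)\,z_i\prod_{j<i}(1-z_j)\ \ge\ \Rev(o)-3\epsilon .
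\]
Taking the expectation over $(\vartheta,s)$ finishes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:round}}

\begin{proof}[Proof of Lemma~\ref{lm:round}]
Fix $o\in\Off^n$ and abbreviate $z_i=z_i(o_i)$, $\hat z_i=\hat z_i(o_i)$, and $r_i=r_i(o)$. We have
\[
R_i-\big[\hat z_ip_i+(1-\hat z_i)r_{i+1}\big]=(z_i-\hat z_i)(p_i-R_{i+1})+(1-\hat z_i)(R_{i+1}-r_{i+1}).
\]
Hence $|R_i-r_i|\le\epsilon/n+|z_i-\hat z_i|+|R_{i+1}-r_{i+1}|$. Summing over $i$ yields
\[
D\le\epsilon+\sum_{i\in\N}\sum_{\omega\in\Off}|z_i(\omega)-\hat z_i(\omega)|.
\]
Each $\hat z_i(\omega)$ is an unbiased estimate with variance at most $1/(4K)$. Thus $\E[D]\le\epsilon+n|\Off|/(2\sqrt K)=3\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduce}]
Fix the samples. Let $o^\circ$ be the random profile of the returned scheme. Take any pair $(\phi,f)$ allowed in the setting at hand, and let $\tilde o$ be the random profile of the grid scheme from Lemma~\ref{lm:grid}. Then
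\[
\E[\Rev(o^\circ)]\ \ge\ \E[\RRev(o^\circ)]-D\ \ge\ \E[\RRev(\tilde o)]-D\ \ge\ \Rev(\phi,f)-3\epsilon-2D .
\]
Take the supremum over $(\phi,f)$, and then the expectation over the samples. By Lemma~\ref{lm:round}, the result is at least $OPT-6\epsilon\ge OPT-\lambda$.
\end{proof}

\section{Proof for Section~\ref{sec:public}}

\begin{proof}[Proof of Theorem~\ref{thm:public}]
In a grid scheme with a common posterior, the law of that posterior is feasible for LP~\eqref{lp:public}, as is seen by summing \eqref{eq:consistent} over $\omega$. Its LP value is at least $\E[\RRev(o)]$, by the definition of $U$.

Conversely, let $\gamma$ be an optimal solution. In state $\theta$, publicly announce $\xi$ with probability $\gamma(\xi)\xi(\theta)/\mu_\theta$, and charge the prices $p^\xi$. These probabilities sum to one by feasibility, and the announcement $\xi$ has probability $\gamma(\xi)$ and induces the posterior $\xi$. The offers of this public pair thus form a grid scheme with a common posterior, and its expected rounded revenue is the optimal LP value. Corollary~\ref{cor:reduce} gives the guarantee. All steps take time polynomial in the input size and in $d^q/\epsilon$.
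\end{proof}

\section{Proofs for Section~\ref{sec:private}}

\begin{proof}[Proof of Lemma~\ref{lm:flow}]
For a distribution $\pi$ of $(\vartheta,o)$ on $\Theta\times\Off^n$ with $\vartheta\sim\mu$, define
\[
x^\pi_{\theta,i,r,\omega}:=\Pr_\pi\{\vartheta=\theta,\ r_{i+1}(o)=r,\ o_i=\omega\}.
\]
This vector satisfies \eqref{eq:source} and \eqref{eq:conserve}, since in each of these constraints both sides are the probability that the state is $\theta$ and the path visits the node in question. Its objective value is $\E_\pi[\RRev(o)]$. Moreover, $\sum_rx^\pi_{\theta,i,r,\omega}=\Pr_\pi\{\vartheta=\theta,\ o_i=\omega\}$, so \eqref{eq:bayes} holds if and only if $\pi$ is consistent. This proves the first claim.

For the second claim, it now suffices to write a given feasible $x$ as $x^\pi$. This is the standard path decomposition. Fix $\theta$. While some flow leaves $(n+1,0)$, follow arcs of positive flow to layer $1$, which is possible by \eqref{eq:conserve}. Let $o$ be the profile of this path. Set $\pi(\theta,o)$ to the smallest flow on the path, and subtract this amount along the path. Each round preserves \eqref{eq:conserve} and empties an arc, so there are at most as many rounds as arcs. At the end no flow leaves layer $n+1$, and hence none remains anywhere. Thus $x=x^\pi$, and $\sum_o\pi(\theta,o)=\mu_\theta$ by \eqref{eq:source}.
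\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
By Lemma~\ref{lm:flow}, LP~\eqref{lp:private} is feasible, and an optimal solution yields a grid scheme maximizing $\E[\RRev(o)]$. This scheme is a private pair $(\phi,f)$ by Section~\ref{sec:prelim}, and Corollary~\ref{cor:reduce} gives $\E[\Rev(\phi,f)]\ge OPT-\lambda$.

The LP has $dn|G||\Off|=O(n^2d^{q+1}/\epsilon^2)$ variables and at most of that order many constraints. Its data are entries of $\mu$ and multiples of $1/q$ or $\epsilon/n$ in $[-1,1]$, and it is built from $nK$ samples. The whole algorithm therefore runs in time polynomial in the input size and in $d^q/\epsilon$. Since $q$ and $\epsilon$ depend only on $\lambda$, it is a PTAS.
\end{proof}

\end{document}
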